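\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\nP}[1]{\|#1\|_P}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}
\numberwithin{theorem}{section}

\begin{document}

\title[Bubbling of ``large'' conformal metrics]
{A short proof of bubbling for ``large'' conformal metrics of prescribed $Q$-curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider a closed four-manifold of negative total $Q$-curvature whose Paneitz operator is nonnegative and annihilates only the constants. Let $f_0$ be a smooth function with maximum $0$, attained only at non-degenerate points. Galimberti proved that $f_0+\lambda$ is the $Q$-curvature of two conformal metrics when $\lambda>0$ is small, and that a sequence of such metrics bubbles as $\lambda\downarrow0$. We give a short proof in which the monotonicity trick and the concentration-compactness analysis are replaced by one estimate: a mountain pass solution stays within bounded $H^2$-distance of an explicit truncated logarithm. The estimate comes from the sharp Adams inequality and holds for every small $\lambda$. It also shows that these solutions blow up at exactly one point, at the scale $\sqrt\lambda$.
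\end{abstract}

\maketitle

\section{Introduction}

A basic question of conformal geometry asks which functions on a closed manifold are curvatures of metrics in a given conformal class. For the Gauss curvature of surfaces the classical reference is \cite{KW}. If the genus exceeds one and the function is $f_0+\lambda$, with $f_0$ non-constant, $\max f_0=0$ and $\lambda>0$ small, there are two solutions by a theorem of Ding and Liu \cite{DL}. The degeneration of the second one as $\lambda\downarrow 0$ was described by Borer, Galimberti and Struwe \cite{BGS}, and bubbling families were constructed by del Pino and Rom\'an \cite{dPR}.

On a closed connected four-manifold $(M,g_0)$ the corresponding objects are the $Q$-curvature
\[
Q_{g_0}=-\tfrac1{12}\big(\Delta R-R^2+3|\Ric|^2\big)
\]
and the Paneitz operator $P_{g_0}$, the self-adjoint operator with
\[
\langle P_{g_0}u,v\rangle=\int_M\Big(\Delta u\,\Delta v+\tfrac23R\,g_0(\nabla u,\nabla v)-2\Ric(\nabla u,\nabla v)\Big)dV_{g_0}.
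\]
For $g=e^{2u}g_0$ one has $P_g=e^{-4u}P_{g_0}$ and $P_{g_0}u+2Q_{g_0}=2Q_ge^{4u}$, so that $k_P=\int_MQ_{g_0}\,dV_{g_0}$ depends only on the conformal class.

We work in the setting of Galimberti \cite{Gal}:
\begin{equation}\label{eq:hyp}
k_P<0,\qquad P_{g_0}\ge0,\qquad \ker P_{g_0}=\{\text{constants}\}.
\end{equation}
As there, $g_0$ is normalized to have volume $1$ and $Q_{g_0}\equiv k_P$, which is possible by \cite{CY}. We fix a smooth non-constant function $f_0$ with $\max_Mf_0=0$ whose maximum points are all non-degenerate, and we put $f_\lambda=f_0+\lambda$. The metric $e^{2u}g_0$ has $Q$-curvature $f_\lambda$ exactly when
\begin{equation}\label{eq:main}
P_{g_0}u+2k_P=2f_\lambda e^{4u}.
\end{equation}
This is the Euler--Lagrange equation of
\[
E_\lambda(u)=\langle P_{g_0}u,u\rangle+4k_P\int_Mu\,dV_{g_0}-\int_Mf_\lambda e^{4u}\,dV_{g_0},\qquad u\in H^2(M).
\]
We prove the following two results.

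\begin{theorem}\label{thm:two}
Let $(M,g_0)$ and $f_0$ be as above. There is $\lambda^*>0$ such that, for every $0<\lambda<\lambda^*$, the functional $E_\lambda$ has a strict relative minimizer $u_\lambda$ and a mountain pass critical point $u^\lambda\ne u_\lambda$.
\end{theorem}

\begin{theorem}\label{thm:bubble}
Let $u^\lambda$ be the solutions constructed in the proof of Theorem \ref{thm:two}. Every sequence $\lambda_n\downarrow0$ has a subsequence for which the functions $u_n=u^{\lambda_n}$ behave as follows. There is a point $p\in M$ with $f_0(p)=0$ such that $u_n(p)\to\infty$, and
\begin{enumerate}
\item[(i)] $u_n\to u_\infty$ in $C^\infty_\loc(M\setminus\{p\})$, where the metric $e^{2u_\infty}g_0$ has $Q$-curvature $f_0$ and $\int_M|f_0|e^{4u_\infty}dV_{g_0}<\infty$;
\item[(ii)] in normal coordinates at $p$,
\[
\hat u_n(x):=u_n\big(\exp_p(\sqrt{\lambda_n}\,x)\big)+\tfrac34\log\lambda_n\to w(x)\quad\text{in }C^\infty_\loc(\R^4),
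\]
where the metric $e^{2w}g_{\R^4}$ has $Q$-curvature $K(x)=1+\frac12D^2f_0(p)[x,x]$ and $\int_{\R^4}(1+|K|)e^{4w}dx<\infty$.
\end{enumerate}
\end{theorem}

These contain the main results of \cite{Gal}. Theorem 1.3 there is Theorem \ref{thm:two} for almost every $\lambda$. Theorem 1.4 there asserts that, along some sequence $\lambda_n\downarrow0$, there are solutions which blow up at a finite number $I$ of maximum points of $f_0$, subject to two dichotomies. Away from these points the solutions either (1) tend to $-\infty$ or (2) converge as in (i). At each of the points they form either (a) a round sphere at a scale $o(\sqrt{\lambda_n})$ or (b) a ``slow'' bubble as in (ii) at a scale $c\sqrt{\lambda_n}$. Theorem \ref{thm:bubble} gives this statement with $I=1$, alternatives (2) and (b), and $c=1$.

The proof in \cite{Gal} follows \cite{BGS}. It obtains a volume bound from Struwe's monotonicity trick, and continues with Green's function estimates, the concentration-compactness criterion of \cite{Mal}, three rescaling regimes and Lin's classification theorem \cite{Lin}. Related analyses for $k_P=0$ are due to Ng\^o and Zhang \cite{NZ} and to Li \cite{Li}; the latter uses a sharp energy bound to exclude slow bubbles when $f_0$ has a sufficiently flat maximum. Slow bubbles do not exist in dimension two \cite{Str}. On $\R^4$, Hyder and Martinazzi \cite{HM} constructed radial solutions of the limit equation with $K=1-|x|^2$. As far as we know, it had not been shown that slow bubbles arise from \eqref{eq:main}.

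Our argument needs none of the steps just listed. We first bound the mountain pass level by $9\pi^2\log(1/\lambda)+C$. Then we apply the sharp Adams inequality to $u^\lambda+\frac12\zeta$, where $\zeta$ is the function $\log(1/\mathrm{dist}(p,\cdot))$ truncated at distance about $\sqrt\lambda$. The terms of order $\log(1/\lambda)$ in the two estimates cancel, and what remains is
\begin{equation}\label{eq:key}
\big\|u^\lambda-\tfrac32\zeta\big\|_{H^2}\le C .
\end{equation}
Both limits in Theorem \ref{thm:bubble} follow from this by linear elliptic theory.

We use no result of \cite{Gal}, but several ideas are borrowed. The implicit function argument of Section \ref{sec:min} and the use of logarithmic comparison functions come from \cite{BGS,Gal}, and the two test functions in Lemma \ref{lem:tests} come from \cite[Appendix C]{Gal}. Adding a truncated logarithm before applying a Moser--Trudinger inequality is a known way to make it sensitive to scale; compare Malchiodi and Ruiz \cite{MR}. The $\log\log$ correction in our comparison function is of the kind found in the cusps of \cite{dPR} and in the borderline solutions of \cite{HM}.

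\section{The relative minimizer}\label{sec:min}

From now on we write $P=P_{g_0}$, $k=k_P<0$ and $h=-f_0\ge0$. The zero set $Z$ of $h$ is finite. Unless otherwise indicated, integrals are taken over $M$ with respect to $dV_{g_0}$. The letters $c,C$ denote positive constants that do not depend on $\lambda$. We set
\[
\bar u=\int u,\qquad \nP{u}^2=\frac1{8\pi^2}\langle Pu,u\rangle .
\]
By \eqref{eq:hyp} and ellipticity, $\nP u+|\bar u|$ is equivalent to the norm of $H^2=H^2(M)$. In particular $\|u-\bar u\|_{L^1}\le C\nP u$.

Under \eqref{eq:hyp} the sharp Adams inequality holds (\cite{Adams,CY}; see also \cite[Lemma 2.1]{DM}):
\begin{equation}\label{eq:adams}
\log\int e^{4u}\le\nP u^2+4\bar u+C\qquad\text{for all }u\in H^2 .
\end{equation}
Applied to multiples of $u$, it shows that $e^{|u|}$ is bounded in every $L^q$, $q<\infty$, when $u$ is bounded in $H^2$. Hence $E_\lambda(u)$ is smooth in $(\lambda,u)$, with
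\[
DE_\lambda(u)[\phi]=2\langle Pu,\phi\rangle+4k\bar\phi-4\int f_\lambda e^{4u}\phi ,
\]
and its critical points are smooth solutions of \eqref{eq:main}. Since the zeros of $h$ are non-degenerate, $\log h$ is integrable, and Jensen's inequality gives
\begin{equation}\label{eq:jensen}
\int he^{4u}\ge\exp\Big(4\bar u+\int\log h\Big)=c\,e^{4\bar u}.
\end{equation}

\begin{proposition}\label{prop:min}
The functional $E_0$ is convex and coercive. It has a minimizer $u_0$, and for small $\lambda>0$ the functional $E_\lambda$ has a strict relative minimizer $u_\lambda$, with $u_\lambda\to u_0$ in $H^2$ as $\lambda\downarrow0$.
\end{proposition}

\begin{proof}
Convexity is clear. By \eqref{eq:jensen} we have $E_0(u)\ge8\pi^2\nP u^2+4k\bar u+ce^{4\bar u}$, and $k<0$. So $E_0$ is coercive and has a minimizer $u_0$. Integrating $\bar\phi^2\le2\phi^2+2(\phi-\bar\phi)^2$ against $he^{4u_0}$ shows that
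\[
D^2E_0(u_0)[\phi,\phi]=16\pi^2\nP\phi^2+16\int he^{4u_0}\phi^2\ge c\|\phi\|_{H^2}^2 .
\]
The implicit function theorem, applied to $DE_\lambda(u)=0$, yields critical points $u_\lambda\to u_0$. For small $\lambda$ their Hessians satisfy the same bound with $c/2$, so they are strict relative minimizers.
\end{proof}

\section{The second critical point}\label{sec:mp}

The following lemma serves both for the Palais--Smale condition and for \eqref{eq:key}.

\begin{lemma}\label{lem:tests}
If $0<\lambda\le1$ and $\|DE_\lambda(u)\|\le1$, then
\[
\big|E_\lambda(u)-8\pi^2\nP u^2-4k\bar u\big|\le C,\qquad \bar u\le C\big(1+\|u-\bar u\|_{L^1}\big).
\]
\end{lemma}

\begin{proof}
The test function $1$ gives $|\int f_\lambda e^{4u}|\le C$, which is the first claim. The test function $f_\lambda$ and the inequality $u\le e^{4u}$ give
\[
\int f_\lambda^2u\le\int f_\lambda^2e^{4u}\le\frac12\int(u-\bar u)Pf_0+C .
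\]
Thus $\bar u\int f_\lambda^2\le C(1+\|u-\bar u\|_{L^1})$. Finally, $\int f_\lambda^2\ge\int(f_0-\bar f_0)^2>0$.
\end{proof}

\begin{proposition}\label{prop:PS}
For $0<\lambda\le1$ the functional $E_\lambda$ satisfies the Palais--Smale condition.
\end{proposition}

The routine proof is in Appendix \textbf{B}. For the rest of the paper we put
\[
L=\tfrac12\log(1/\lambda)
\]
and take $\lambda$ so small that $L\ge2$.

\begin{proposition}\label{prop:path}
There are $\psi_\lambda\in H^2$ with $\|\psi_\lambda\|_{H^2}\ge1/\lambda$ and $E_\lambda(\psi_\lambda)\le0$, and a continuous path from $0$ to $\psi_\lambda$ along which $E_\lambda\le18\pi^2L+C$.
\end{proposition}

We prove this at the end of the section, after deducing the existence theorem.

\begin{proof}[Proof of Theorem \ref{thm:two}]
Let $c_\lambda$ be the infimum of $\max_\sigma E_\lambda$ over all continuous paths $\sigma$ from $0$ to $\psi_\lambda$ in $H^2$. Given $A>0$, coercivity provides $R>0$ such that $E_0\ge A+1$ on the sphere $\|u\|_{H^2}=R$. For small $\lambda$ we have $E_\lambda=E_0-\lambda\int e^{4u}\ge A$ on this sphere, and every path $\sigma$ crosses it. Together with Proposition \ref{prop:path} this gives
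\begin{equation}\label{eq:level}
c_\lambda\to\infty\ \text{ as }\lambda\downarrow0,\qquad c_\lambda\le18\pi^2L+C .
\end{equation}
So for small $\lambda$ the level $c_\lambda$ exceeds $E_\lambda(0)$, $E_\lambda(\psi_\lambda)$ and $E_\lambda(u_\lambda)$. By Proposition \ref{prop:PS} and the mountain pass theorem \cite{AR}, there is a critical point $u^\lambda$ with $E_\lambda(u^\lambda)=c_\lambda$. In particular $u^\lambda\neq u_\lambda$.
\end{proof}

\subsection*{Proof of Proposition \ref{prop:path}}
For $p\in Z$ write $r=\mathrm{dist}(p,\cdot)$. Fix $\delta>0$, below the injectivity radius, so small that for every $p\in Z$
\begin{equation}\label{eq:h}
c\,r^2\le h\le\frac{r^2}{2\delta^2}\qquad\text{on }B_\delta(p).
\end{equation}
We use the variable $t=\log(\delta/r)$. Then $\{t>0\}=B_\delta(p)$ and $\{t>L\}=B_{\delta\sqrt\lambda}(p)$, and on $B_\delta(p)$ the volume element is comparable to $e^{-4t}\,dt\,d\theta$, where $\theta\in S^3$.

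\begin{lemma}\label{lem:radial}
Let $F\in C^\infty(\R)$, let $F'$ have compact support in $[0,\infty)$, and let $|F'|+|F''|\le A$. Then $F(t)$ is a smooth function on $M$, and
\[
\nP{F(t)}^2\le\int_\R\Big(F'(s)^2+\tfrac14F''(s)^2\Big)ds+CA^2 .
\]
\end{lemma}

This is a computation in polar coordinates, given in Appendix \textbf{A}. Fix a smooth $\beta\colon\R\to[0,1]$ with $\beta=0$ on $(-\infty,0]$ and $\beta=1$ on $[1,\infty)$, and put
\[
\chi(s)=\beta(s)\beta(L-s).
\]
Thus $\chi$ is supported in $[0,L]$ and equals $1$ on $[1,L-1]$.

We want a function close to $\frac32t$ for $0\le t\le L$. Since $\frac32t$ itself would make $\int he^{4u}$ grow like $L$, we correct it by
\[
\gamma(s)=\log\Big(\frac1{1+s}+\frac1{1+L-s}\Big),\qquad \gamma'(s)=\frac1{1+L-s}-\frac1{1+s}.
\]
On $[0,L]$ we have $|\gamma'|\le\min(1,e^\gamma)$ and $0\le\gamma''\le e^{2\gamma}\le4$, while $\int_0^Le^{2\gamma}ds\le4$. Hence
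\begin{equation}\label{eq:gamma}
\int_0^L\big(\gamma'^2+\gamma''^2+e^{4\gamma}\big)ds\le C,\qquad \gamma(0)=\gamma(L)\in[0,1].
\end{equation}
Choose any $p\in Z$ and define
\[
\varphi=\Phi(t),\qquad \Phi(t)=\int_0^t\chi(s)\big(\tfrac32+\gamma'(s)\big)ds ,
\]
where the integrand is $0$ outside $[0,L]$. Then $\Phi\ge0$ and $\Phi=0$ on $(-\infty,0]$. Moreover $\Phi(s)=\frac32s+\gamma(s)+O(1)$ on $[0,L]$, and $\Phi$ is a constant $\frac32L+O(1)$ on $[L,\infty)$. By Lemma \ref{lem:radial}, \eqref{eq:h} and \eqref{eq:gamma},
\begin{align*}
\nP\varphi^2&\le\int_0^L\big(\tfrac32+\gamma'\big)^2ds+C\le\tfrac94L+C,\\
\int he^{4\varphi}&\le C+C\int_0^Le^{4\gamma}ds+C\int_L^\infty e^{6(L-s)}ds\le C .
\end{align*}
Since $k\bar\varphi\le0$, it follows that $E_0(\varphi)\le18\pi^2L+C$. As $E_\lambda\le E_0$ and $E_0$ is convex, we get $E_\lambda\le18\pi^2L+C$ on the segment from $0$ to $\varphi$.

We continue from $\varphi$ in the direction $\eta=\beta(t-L)$, which satisfies $\nP\eta\le C$ by Lemma \ref{lem:radial}. It is supported in $\{t\ge L\}$. On this set $\varphi$ is constant, $e^{4\varphi}\ge c\lambda^{-3}$ and $f_\lambda\ge\lambda/2$. Also $\eta=1$ on $\{t\ge L+1\}$, a ball of volume at least $c\lambda^2$. Therefore $\langle P\varphi,\eta\rangle=0$, and for $\tau\ge0$
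\[
E_\lambda(\varphi+\tau\eta)\le E_\lambda(\varphi)+C\tau^2-c\,(e^{4\tau}-1).
\]
The right-hand side is at most $18\pi^2L+C$ and tends to $-\infty$ as $\tau\to\infty$. We take $\psi_\lambda=\varphi+\tau\eta$ with $\tau$ large. \qed

\section{Proof of Theorem \ref{thm:bubble}}\label{sec:bubble}

Write $u=u^\lambda$ and $\mu=\lambda\int e^{4u}$. Integrating \eqref{eq:main} gives
\begin{equation}\label{eq:identities}
\int he^{4u}=\mu+|k|,\qquad c_\lambda=8\pi^2\nP u^2+4k\bar u-k .
\end{equation}

\begin{lemma}\label{lem:mu}
For small $\lambda$ we have $\mu\ge1$.
\end{lemma}

\begin{proof}
Suppose that $\mu\le1$. Then $\bar u\le C$ by \eqref{eq:jensen} and \eqref{eq:identities}. Let $V=\int e^{4u}\ge e^{4\bar u}$. Jensen's inequality for the probability measure $V^{-1}e^{4u}dV_{g_0}$, followed by \eqref{eq:adams} for $2u$, gives
\[
\frac1V\int ue^{4u}\le\frac14\log\Big(\frac1V\int e^{8u}\Big)\le\nP u^2+\bar u+C\le\nP u^2+C .
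\]
Multiplying \eqref{eq:main} by $u$ and using $ue^{4u}\ge-1$, we obtain
\[
8\pi^2\nP u^2+2k\bar u=\frac{2\mu}V\int ue^{4u}-2\int hue^{4u}\le2\nP u^2+C .
\]
In particular $4\pi^2\nP u^2+2k\bar u\le C$, that is, $c_\lambda\le C$. For small $\lambda$ this contradicts \eqref{eq:level}.
\end{proof}

For $p\in Z$, with $t$ and $\chi$ as in Section \ref{sec:mp}, we define the truncated logarithm
\[
\zeta_p=\int_0^t\chi(s)\,ds .
\]
It satisfies $0\le\zeta_p\le\max(t,0)$ and $\zeta_p\ge\min(t,L)-2$. The definition and Lemma \ref{lem:radial} also give
\begin{equation}\label{eq:zeta}
\nP{\zeta_p}^2\le L+C,\qquad \|\zeta_p\|_{L^1}\le C,\qquad |\nabla\zeta_p|\le\frac1{\delta\sqrt\lambda}.
\end{equation}
On $B_\delta(p)$ we have $h+\lambda\ge c(e^{-2t}+e^{-2L})\ge ce^{-2\zeta_p}$, and outside these balls $h\ge c$. Hence
\begin{equation}\label{eq:weight}
\frac1{h+\lambda}\le C\sum_{p\in Z}e^{2\zeta_p}\qquad\text{on }M .
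\end{equation}
We can now prove the main estimate.

\begin{proposition}\label{prop:key}
For every small $\lambda$ there is $p\in Z$ such that
\[
\big\|u^\lambda-\tfrac32\zeta_p\big\|_{H^2}\le C .
\]
Moreover $1\le\mu\le C$ and $\int(h+\lambda)e^{4u^\lambda}\le C$.
\end{proposition}

\begin{proof}
By the Cauchy--Schwarz inequality and \eqref{eq:identities},
\[
\mu^2e^{4L}=\Big(\int e^{4u}\Big)^2\le\int(h+\lambda)e^{4u}\int\frac{e^{4u}}{h+\lambda}=(2\mu+|k|)\int\frac{e^{4u}}{h+\lambda}.
\]
Since $\mu\ge1$, \eqref{eq:weight} provides $p\in Z$ such that $\zeta=\zeta_p$ satisfies $\int e^{4u+2\zeta}\ge c\mu e^{4L}$. Applying \eqref{eq:adams} to $u+\frac12\zeta$, we find
\begin{equation}\label{eq:lower}
\nP{u+\tfrac12\zeta}^2\ge4L+\log\mu-4\bar u-C .
\end{equation}
On the other hand, \eqref{eq:level} and \eqref{eq:identities} give
\begin{equation}\label{eq:upper}
4\nP u^2\le9L+\frac{2|k|}{\pi^2}\,\bar u+C .
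\end{equation}
Let $v=u-\frac32\zeta$. Expanding the squares shows that
\begin{equation}\label{eq:square}
\nP v^2=4\nP u^2+3\nP\zeta^2-3\nP{u+\tfrac12\zeta}^2 .
\end{equation}
We insert \eqref{eq:upper}, \eqref{eq:zeta} and \eqref{eq:lower}. The terms $9L+3L-12L$ cancel, and we are left with
\begin{equation}\label{eq:final}
\nP v^2+3\log\mu\le\Big(12+\frac{2|k|}{\pi^2}\Big)\bar u+C .
\end{equation}
By Lemma \ref{lem:tests} and \eqref{eq:zeta},
\[
\bar u\le C\big(1+\|v-\bar v\|_{L^1}+\|\zeta\|_{L^1}\big)\le C\big(1+\nP v\big).
\]
Since $\log\mu\ge0$, the last two inequalities bound first $\nP v$, and then $|\bar u|$ and $\mu$. So $\bar v=\bar u-\frac32\bar\zeta$ is bounded too, and $\|v\|_{H^2}\le C$. The last claim follows from \eqref{eq:identities}.
\end{proof}

To pass to the limit we use two standard facts.

\begin{enumerate}
\item[(E)] Let metrics $g_n$ and functions $a_n,b_n$ converge locally smoothly on an open set $\Omega$, the limit of $g_n$ being a metric. Let $w_n$ be smooth solutions of $P_{g_n}w_n+a_n=b_ne^{4w_n}$ such that $e^{|w_n|}$ is bounded in $L^q_\loc(\Omega)$ for all $q<\infty$. Then a subsequence of $(w_n)$ converges in $C^\infty_\loc(\Omega)$. Indeed, the interior $L^q$ estimates bound $w_n$ in $W^{4,q}_\loc$, and the Schauder estimates then bound all derivatives \cite{ADN}.
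\item[(T)] If $\phi$ has mean zero on $B_R\subset\R^4$ and $\|\nabla\phi\|_{L^4(B_R)}\le A$, then $\int_{B_R}e^{q|\phi|}dx\le C(q,A,R)$ for all $q<\infty$. This follows from the inequalities of Poincar\'e and Trudinger \cite{Tru}.
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{thm:bubble}]
As $Z$ is finite, we may assume that the point $p$ of Proposition \ref{prop:key} is the same for all $n$. Thus $u_n=\frac32\zeta_n+v_n$, where $\zeta_n$ is the function $\zeta_p$ for $\lambda=\lambda_n$ and $(v_n)$ is bounded in $H^2$.

(i) The functions $\zeta_n$ are locally uniformly bounded on $M\setminus\{p\}$, and $e^{|v_n|}$ is bounded in every $L^q(M)$. By (E), a subsequence of $(u_n)$ converges in $C^\infty_\loc(M\setminus\{p\})$ to a solution $u_\infty$ of $Pu_\infty+2k=2f_0e^{4u_\infty}$. Proposition \ref{prop:key} and Fatou's lemma give $\int|f_0|e^{4u_\infty}<\infty$.

(ii) Let $\Psi_n(x)=\exp_p(\sqrt{\lambda_n}\,x)$, $\hat g_n=\lambda_n^{-1}\Psi_n^*g_0$ and $K_n=\lambda_n^{-1}f_{\lambda_n}\circ\Psi_n$. Then $\hat g_n\to g_{\R^4}$ and $K_n\to K$ locally smoothly on $\R^4$, and \eqref{eq:main} becomes
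\begin{equation}\label{eq:rescaled}
P_{\hat g_n}\hat u_n+2k\lambda_n^2=2K_ne^{4\hat u_n}.
\end{equation}
Fix $R>0$, let $n$ be large, and put $D_n=\Psi_n(B_R)=B_{R\sqrt{\lambda_n}}(p)$. Changing variables and using Proposition \ref{prop:key}, we have
\begin{equation}\label{eq:volup}
\int_{B_R}(1+|K_n|)e^{4\hat u_n}dV_{\hat g_n}=\int_{D_n}(\lambda_n+|f_{\lambda_n}|)e^{4u_n}\le C ,
\end{equation}
with $C$ independent of $R$. Outside $B_\delta(p)$ we have $u_n=v_n$, and on $B_\delta(p)\setminus D_n$ we have $\lambda_n\le CR^{-2}h$ by \eqref{eq:h}. Since $\lambda_n\int e^{4u_n}\ge1$, it follows that
\begin{equation}\label{eq:vollow}
\int_{B_R}e^{4\hat u_n}dV_{\hat g_n}=\lambda_n\int_{D_n}e^{4u_n}\ge1-C\lambda_n-CR^{-2}\ge\frac12 ,
\end{equation}
provided that $R$ is large. The $L^4$ norm of the gradient is scale invariant in dimension four. So \eqref{eq:zeta} and the embedding $H^2(M)\subset W^{1,4}(M)$ give
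\[
\|\nabla\hat u_n\|_{L^4(B_R)}\le C\|\nabla v_n\|_{L^4(M)}+C\|\nabla\zeta_n\|_{L^4(D_n)}\le C(1+R).
\]
Let $m_n$ be the Euclidean mean of $\hat u_n$ over $B_R$. By (T), $e^{|\hat u_n-m_n|}$ is bounded in every $L^q(B_R)$. Hence \eqref{eq:vollow} bounds $m_n$ from below, while \eqref{eq:volup} and Jensen's inequality bound it from above. Consequently $e^{|\hat u_n|}$ is bounded in $L^q(B_R)$ for all $q<\infty$ and all large $R$.

By (E) and \eqref{eq:rescaled}, a subsequence of $(\hat u_n)$ converges in $C^\infty_\loc(\R^4)$ to a solution of $\Delta^2w=2Ke^{4w}$. This says that $e^{2w}g_{\R^4}$ has $Q$-curvature $K$. Letting $n\to\infty$ and then $R\to\infty$ in \eqref{eq:volup} gives $\int_{\R^4}(1+|K|)e^{4w}dx<\infty$. Finally, $u_n(p)=\hat u_n(0)-\frac34\log\lambda_n\to\infty$.
\end{proof}

\begin{remark}
The bound on the level is sharp. Indeed \eqref{eq:zeta}, \eqref{eq:lower}, \eqref{eq:square} and $|\bar u|\le C$ give $4\nP u^2\ge9L-C$, so that $c_\lambda=9\pi^2\log(1/\lambda)+O(1)$. Also, this section uses nothing about $u^\lambda$ beyond \eqref{eq:main} and \eqref{eq:level}. Theorem \ref{thm:bubble} therefore holds for any family of solutions whose energies tend to infinity and are at most $9\pi^2\log(1/\lambda)+C$. We make no claim about solutions of higher energy.
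\end{remark}

\section{Appendix}

\paragraph{\textbf{A}}
We prove Lemma \ref{lem:radial}. The function $F(t)$ is constant near $p$ and outside $B_\delta(p)$, and $\delta$ is below the injectivity radius, so $F(t)$ is smooth. In geodesic polar coordinates, $dV_{g_0}=r^3(1+O(r^2))\,dr\,d\theta$ and $\Delta r=3/r+O(r)$. Hence
\[
|\nabla F(t)|\le\frac Ar,\qquad \Delta F(t)=\frac{F''(t)-2F'(t)}{r^2}+O(A).
\]
The integrand of $\langle PF(t),F(t)\rangle$ is thus $r^{-4}(F''-2F')^2+O(A^2r^{-2})$. Since $|S^3|=2\pi^2$ and $\int_\R F'F''\,ds=0$, we obtain
\begin{align*}
\langle PF(t),F(t)\rangle&=2\pi^2\int_0^\delta(F''-2F')^2\,\frac{dr}r+O(A^2)\int_0^\delta r\,dr\\
&=2\pi^2\int_\R\big(F''^2+4F'^2\big)ds+O(A^2).
\end{align*}
Division by $8\pi^2$ gives the claim. \qed

\medskip

\paragraph{\textbf{B}}
We prove Proposition \ref{prop:PS}. Let $E_\lambda(u_j)$ be bounded and $DE_\lambda(u_j)\to0$. By Lemma \ref{lem:tests}, for large $j$,
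\[
8\pi^2\nP{u_j}^2=4|k|\bar u_j+O(1),\qquad \bar u_j\le C\big(1+\nP{u_j}\big).
\]
So $\nP{u_j}$ and $\bar u_j$ are bounded. Along a subsequence, $u_j\to u$ weakly in $H^2$ and strongly in $L^2$. As $e^{4u_j}$ is bounded in $L^2$, the relation $DE_\lambda(u_j)[u_j-u]\to0$ reduces to $\langle Pu_j,u_j-u\rangle\to0$. Hence $\nP{u_j-u}\to0$, and $u_j\to u$ in $H^2$. \qed

\end{document}
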